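\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Sn}{{S^n}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Bifurcation for a critical fractional equation]
{A short proof of bifurcation for a fractional equation with critical exponent in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35B32, 35B33, 35J20, 35R11}
\keywords{Bifurcation, Lyapunov-Schmidt reduction, critical exponent, stereographic projection.}

\begin{abstract}
Dipierro, Medina, Peral and Valdinoci showed that positive solutions of
$$(-\Delta)^s u=\eps\,h\,u_+^q+u_+^p\ \mbox{ in }\R^n,\qquad
p=\tfrac{n+2s}{n-2s},\quad 0<q<p,$$
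bifurcate from the fractional bubbles when $h$ is continuous and compactly supported.
We give a short proof, which needs no elliptic regularity theory. We divide by a bubble
and solve an integral equation for a positive continuous function on the sphere, where
the linear part is compact and every power is analytic. The proof covers all $n>2s$,
rather than $n>4s$, and gives a solution for every $h\not\equiv0$, with no sign condition.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

The subject of this note is the equation
\begin{equation}\label{problem}
(-\Delta)^s u=\eps\,h\,u_+^q+u_+^p\ \mbox{ in }\R^n,
\end{equation}
where $\eps>0$ is small and $(-\Delta)^s$ has Fourier symbol $|k|^{2s}$.
Our standing assumptions are
\begin{equation}\label{hyp}
s\in(0,1),\qquad n>2s,\qquad 0<q<p:=\frac{n+2s}{n-2s},\qquad h\in C_c(\R^n).
\end{equation}
Put $m:=(n-2s)/2$. For $\eps=0$ and the right constant $\alpha_{n,s}>0$, the equation
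is solved by the bubbles
$$
z_\theta(x)=z_{\mu,\xi}(x):=\alpha_{n,s}\Big(\frac{\mu}{\mu^2+|x-\xi|^2}\Big)^{m},
\qquad \theta=(\mu,\xi)\in\Theta:=(0,\infty)\times\R^n .
$$
We abbreviate $z_{1,0}$ to $z_0$.

Let
$$
\langle u,\varphi\rangle:=\frac{c_{n,s}}2\iint_{\R^{2n}}
\frac{(u(x)-u(y))(\varphi(x)-\varphi(y))}{|x-y|^{n+2s}}\,dx\,dy
$$
be the quadratic form of $(-\Delta)^s$.\footnote{Another choice of the positive factor
in front of the integral only changes $\alpha_{n,s}$ and the constant in the Riesz
potential below.} The space $\dot H^s(\R^n)$ consists of the $u\in L^{p+1}(\R^n)$ with
$\langle u,u\rangle<\infty$. As is well known, it is the completion of the Schwartz class
for this form, and it embeds continuously in $L^{p+1}(\R^n)$. Following \cite{DMPV}, set
$$
X^s:=\dot H^s(\R^n)\cap L^\infty(\R^n),\qquad
\|u\|_{X^s}:=\langle u,u\rangle^{1/2}+\|u\|_{L^\infty(\R^n)} .
$$
A solution of $(-\Delta)^su=g$ is a function $u\in X^s$ with
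$\langle u,\varphi\rangle=\int g\varphi$ for all $\varphi\in X^s$.
Integrals with no domain indicated are over $\R^n$.

The results are as follows.

\begin{theorem}\label{TH1}
Assume \eqref{hyp} and $h\not\equiv0$. There are $\eps_0>0$ and $(\mu_1,\xi_1)\in\Theta$
such that \eqref{problem} has a positive solution $u_{1,\eps}$ for every
$\eps\in(0,\eps_0)$, and $u_{1,\eps}\to z_{\mu_1,\xi_1}$ in $X^s$ as $\eps\to0$.
Moreover, $u_{1,\eps}$ depends continuously on $\eps$, and
$u_{1,\eps}/z_{\mu_1,\xi_1}\to1$ uniformly in $\R^n$.
\end{theorem}

\begin{theorem}\label{TH2}
Assume in addition that $q\ge\frac{2s}{n-2s}$ and that $h$ changes sign. Then, for $\eps_0$
small enough, there is a second family of positive solutions $u_{2,\eps}$ with the same
properties, whose limit $z_{\mu_2,\xi_2}$ satisfies $(\mu_2,\xi_2)\ne(\mu_1,\xi_1)$.
\end{theorem}

Theorem \ref{TH1} contains the main theorem of Dipierro, Medina, Peral and Valdinoci
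\cite[Theorem 1.1]{DMPV}. They also require $n>4s$, $h_+\not\equiv0$, and either
$q>\frac{2s}{n-2s}$ or $h\ge0$. Theorem \ref{TH2} is their Theorem 1.2, stated there for
$n>4s$ and $q>\frac{2s}{n-2s}$. Their conclusion is written as the two inequalities
$\mu_2\ne\mu_1$, $\xi_2\ne\xi_1$, but it has to be read as an inequality of pairs:
Appendix \ref{app} gives an admissible $h$ for which $\mu_1=\mu_2$ is forced.
The appendix plays no part in the proofs.

As in \cite{DMPV}, the solutions come from a Lyapunov-Schmidt reduction and from the
extrema of
\begin{equation}\label{Gamma}
\Gamma(\theta):=\frac1{q+1}\int h\,z_\theta^{q+1}.
\end{equation}
The difficulty is that powers are not smooth at $0$, while the bubbles vanish at infinity.
In \cite{DMPV} it is met by working in $X^s$. The linearized operator is inverted first in
$\dot H^s(\R^n)$ and then in $X^s$, with the help of a Stampacchia iteration, H\"older
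estimates and the nondegeneracy theorem of \cite{DDS}. The differentiability of the
nonlinear terms is checked by separate estimates.

We take the quotient $u/z_0$ as the unknown, and regard it as a continuous function on
$\Sn=\R^n\cup\{\infty\}$. Every bubble then becomes a strictly positive function on a
compact space. Near such a function all powers are analytic in the uniform norm, and
positivity is an open condition. At the same time, $(-\Delta)^{-s}$ becomes a compact
operator on $C(\Sn)$. The Fredholm alternative thus applies directly in the space where the
nonlinearity is smooth, and none of the regularity theory is needed. Nondegeneracy follows
from a short reflection argument, which we include.

Analyticity has a second use. If the extremum of $\Gamma$ is not isolated, the usual
perturbation argument gives convergence to a bubble only along a sequence $\eps\to0$.
We obtain convergence of the whole family, as the theorem asserts, from the classical curve
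selection lemma. That lemma is used for nothing else.

\medskip

The reduction scheme belongs to Ambrosetti and Badiale \cite{AB}; see also \cite{AM}.
Ambrosetti, Garc\'{\i}a Azorero and Peral \cite{AGP} applied it to \eqref{problem} with
$s=1$, and Chen and Zheng \cite{CZ} to a fractional curvature problem. Existence for
\eqref{problem} was later studied by global variational methods in \cite{DMV,DPV,BM}.
We know of no proof of the bifurcation theorem other than that of \cite{DMPV}.

The individual devices used here are known. Lifting the Riesz potential to the sphere goes
back to Lieb \cite{Lieb}. It is the basis of the nondegeneracy proofs in \cite{Frank,DDS},
and of the treatment of the Nirenberg problem in \cite{JLX}. Weighted uniform norms are
common in bubbling constructions, for instance in \cite{DFM}. Our reflection argument
combines the kernel comparison of the moving plane method in integral form \cite{CLO} with
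the Perron-Frobenius reasoning familiar from \cite{FLS}. Adding a finite rank term to remove
a kernel is E.~Schmidt's device (see \cite{VT}), and the use of analytic sets in bifurcation
theory is the theme of \cite{BT}. What this note adds is the observation that the whole
reduction can be done in $C(\Sn)$, and the resulting removal of hypotheses.

\medskip

Section \ref{sec:riesz} contains the one linear estimate we need, and Section \ref{sec:LS}
the reduction. The function $\Gamma$ is examined in Section \ref{sec:gamma}, and the
theorems are proved in Section \ref{sec:proof}.

\section{Estimates for the Riesz potential}\label{sec:riesz}

Let
$$Jg(x):=\kappa\int |x-y|^{2s-n}g(y)\,dy,$$
with $\kappa>0$ chosen so that $\widehat{Jg}=|k|^{-2s}\hat g$ in the sense of
distributions, for $g\in L^1\cap L^\infty$ (see \cite[Chapter V, \S1]{Stein}).
We identify $\R^n\cup\{\infty\}$ with the unit sphere $\Sn\subset\R^{n+1}$ through
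$$
\zeta(x):=\Big(\frac{2x}{1+|x|^2},\,\frac{|x|^2-1}{1+|x|^2}\Big).
$$
Thus $C(\Sn)$ is the algebra of continuous functions on $\R^n$ with a finite limit at
infinity. We work in the Banach spaces
$$E:=z_0\,C(\Sn),\qquad F:=z_0^p\,C(\Sn),$$
with norms $\|u\|_E:=\sup|u/z_0|$ and $\|g\|_F:=\sup|g/z_0^p|$. Since $z_0^{p+1}$ is
integrable, $\int gu$ is a bounded bilinear form on $F\times E$.

If $\zeta=\zeta(x)$, $\eta=\zeta(y)$ and $\rho(x):=2/(1+|x|^2)$, then
$$|\zeta-\eta|^2=\rho(x)\rho(y)|x-y|^2\quad\mbox{and}\quad d\eta=\rho(y)^n\,dy.$$
Since $z_0=2^{-m}\alpha_{n,s}\,\rho^m$ and $m(p+1)=n$, a change of variables gives
\begin{equation}\label{K}
J(z_0^p\,v)=z_0\,Kv,\qquad\mbox{where }\
Kv(\zeta):=c\int_{\Sn}|\zeta-\eta|^{2s-n}\,v(\eta)\,d\eta
\end{equation}
and $c=\kappa\,(2^{-m}\alpha_{n,s})^{p-1}$. By rotation invariance $K1$ is constant, and
$\alpha_{n,s}$ is precisely the number for which $K1=1$, that is, $J(z_0^p)=z_0$.

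The map $T_\theta w(x):=\mu^{-m}w((x-\xi)/\mu)$ is an automorphism of $E$ that sends $z_0$
to $z_\theta$. As $m(p-1)=2s$, we have
\begin{equation}\label{scaling}
J(z_\theta^{p-1}\,T_\theta w)=T_\theta\, J(z_0^{p-1}w),
\qquad\mbox{and in particular }\ J(z_\theta^p)=z_\theta .
\end{equation}

\begin{lemma}\label{riesz}
The operator $J$ is compact from $F$ to $E$ and bounded from $F$ to $X^s$. For $g\in F$ and
$\varphi\in\dot H^s(\R^n)$, we have $\langle Jg,\varphi\rangle=\int g\varphi$.
\end{lemma}

\begin{proof}
Replace $|\zeta-\eta|^{2s-n}$ in \eqref{K} by its minimum with $N$. The new kernel is
continuous, so it defines a compact operator on $C(\Sn)$, by the Arzel\`a-Ascoli theorem.
The singularity is integrable, so these operators converge to $K$ in norm as $N\to\infty$.
Hence $K$ is a compact operator on $C(\Sn)$, which is the first claim.

Let $g\in F$ and $u:=Jg$. Then $|u|\le\|g\|_F\,z_0$, which bounds $u$ in
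$L^\infty\cap L^{p+1}$. Also $z_0^p\in L^1\cap L^\infty$. Use Plancherel's theorem, split the
integral at $|k|=1$, and recall that $2s<n$:
$$
\langle u,u\rangle=\int|k|^{-2s}|\hat g|^2\,dk
\le C\big(\|g\|_{L^1}^2+\|g\|_{L^2}^2\big)\le C\|g\|_F^2 .
$$
Plancherel's theorem also gives $\langle u,\varphi\rangle=\int g\varphi$ for Schwartz
functions $\varphi$. This extends to $\dot H^s(\R^n)$ by density, because
$g\in L^{(p+1)/p}$.
\end{proof}

\section{The Lyapunov-Schmidt reduction}\label{sec:LS}

\subsection{The functional setting}
In what follows, analytic means real analytic. The positive functions form an open subset
of the Banach algebra $C(\Sn)$. On this subset $v\mapsto v^r$ is analytic for every
$r\in\R$, as the binomial series for $v^r(1+\phi/v)^r$ shows. Since
$hz_0^{q-p}\in C(\Sn)$, it follows that
$$A_\eps(u):=u^p+\eps\,h\,u^q$$
is an analytic map from $\R\times E_+$ to $F$, where $E_+$ is the open set
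$\{u\in E:\inf u/z_0>0\}$. By Lemma \ref{riesz}, any $u\in E_+$ with $u=JA_\eps(u)$ is a
positive solution of \eqref{problem}.

The map $\theta\mapsto z_\theta\in E_+$ is also analytic, because
\begin{equation}\label{ratio}
\Big(\frac{z_0}{z_\theta}\Big)^{1/m}
=\frac{\mu^2+|x-\xi|^2}{\mu(1+|x|^2)}
=\frac{(1+\zeta_{n+1})+(\mu^2+|\xi|^2)(1-\zeta_{n+1})}{2\mu}
-\sum_{j=1}^n\frac{\xi_j\zeta_j}{\mu}
\end{equation}
is a positive element of $C(\Sn)$ which depends analytically on $\theta$.

Write $\partial_j:=\partial/\partial\xi_j$ for $j\le n$ and
$\partial_{n+1}:=\partial/\partial\mu$. For $j=1,\dots,n+1$, set
$$Z_j:=\partial_jz_\theta\in E,\qquad \psi_j:=p\,z_\theta^{p-1}Z_j\in F.$$
Differentiating $J(z_\theta^p)=z_\theta$ and the formula for $z_\theta$, we find
\begin{equation}\label{Zj}
J\psi_j=Z_j\qquad\mbox{and}\qquad Z_j=\frac m\mu\,T_\theta(z_0\,\zeta_j).
\end{equation}
For $\theta=(1,0)$ this says that $pK\zeta_j=\zeta_j$. It also shows that the $Z_j$ are
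linearly independent, so the Gram matrix
$$M_{ij}:=\int\psi_iZ_j=p\int z_\theta^{p-1}Z_iZ_j$$
is invertible. The next lemma is the nondegeneracy property of \cite{DDS}, in the form
we need.

\begin{lemma}\label{nondeg}
If $v\in L^1(\Sn)$ and $v=pKv$, then $v$ is a linear combination of
$\zeta_1,\dots,\zeta_{n+1}$. Consequently, if $w\in E$ and $w=pJ(z_\theta^{p-1}w)$, then $w$
is a linear combination of $Z_1,\dots,Z_{n+1}$.
\end{lemma}

\begin{proof}
After subtracting a linear function, we may assume that $\int_\Sn v\,\zeta_j=0$ for all $j$,
and we must show that $v=0$. Fix a unit vector $e$. Let $\ell(\zeta):=e\cdot\zeta$, let
$S_+:=\{\ell>0\}$, and let $R$ be the reflection across $e^\perp$. Both $\ell$ and
$v_e:=v-v\circ R$ are odd under $R$ and fixed by $pK$. Hence, on $S_+$, both are fixed by
the integral operator with kernel
$$
k_e(\zeta,\eta):=pc\,\big(|\zeta-\eta|^{2s-n}-|\zeta-R\eta|^{2s-n}\big),
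\qquad \zeta,\eta\in S_+ .
$$
This kernel is symmetric and strictly positive. Therefore
$$
\int_{S_+}\ell\,|v_e|\le\int_{S_+}\int_{S_+}\ell(\zeta)\,k_e(\zeta,\eta)\,|v_e(\eta)|
\,d\eta\,d\zeta=\int_{S_+}\ell\,|v_e| .
$$
Equality must hold, so $v_e$ does not change sign in $S_+$. But
$\int_{S_+}\ell\,v_e=\int_\Sn\ell\,v=0$, and so $v_e=0$.

Thus $v$ is invariant under all reflections, hence constant. Then $v=pKv=pv$, and $v=0$.
The second claim follows from the first by \eqref{K}, \eqref{scaling} and \eqref{Zj}.
\end{proof}

\subsection{The auxiliary equation}
We remove the kernel by adding a term of finite rank, and consider
\begin{equation}\label{aux}
u=J\Big(A_\eps(u)+\sum_{j=1}^{n+1}\lambda_j\psi_j\Big),
\qquad\mbox{where }\ \lambda_j:=\int\psi_j\,(u-z_\theta).
\end{equation}

\begin{lemma}\label{auxlemma}
There are an open neighborhood $\mathcal O$ of $\{0\}\times\Theta$ in $\R\times\Theta$ and an
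analytic map $u:\mathcal O\to E_+$ such that $u(\eps,\theta)$ solves \eqref{aux} and
$u(0,\theta)=z_\theta$. This map is also analytic with values in $X^s$.
\end{lemma}

\begin{proof}
With $u=z_\theta+w$, equation \eqref{aux} reads
$$
H(\eps,\theta,w):=z_\theta+w-JA_\eps(z_\theta+w)-\sum_j\Big(\int\psi_jw\Big)Z_j=0 .
$$
The map $H$ is analytic with values in $E$ on the open set where $z_\theta+w\in E_+$, and
$H(0,\theta,0)=0$. Its derivative with respect to $w$ at $(0,\theta,0)$ is
$$Lw=w-pJ(z_\theta^{p-1}w)-\sum_j\Big(\int\psi_jw\Big)Z_j .$$
By Lemma \ref{riesz}, $L$ is a compact perturbation of the identity of $E$. So it is
invertible provided that it is injective.

Suppose that $Lw=0$, and put $b_j:=\int\psi_jw$. Multiply the equation by $\psi_i$ and
integrate. The first two terms cancel, because $J$ is symmetric and $J\psi_i=Z_i$. What
remains is $Mb=0$, so $b=0$. Lemma \ref{nondeg} now gives $w=\sum_jt_jZ_j$. Then $Mt=b=0$,
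and so $w=0$.

We apply the analytic implicit function theorem \cite[Section 4.5]{BT}. It shows that each
point of $\{0\}\times\Theta$ has a neighborhood on which $H(\eps,\theta,\cdot)$ has exactly one
zero in a fixed ball about $0\in E$, and that this zero is analytic in $(\eps,\theta)$. Any two
of these balls are nested, so the local solutions agree wherever both are defined. They patch
together to give $u$, and uniqueness gives $u(0,\theta)=z_\theta$.

Finally, the argument of $J$ in \eqref{aux} is analytic with values in $F$. Hence $u$ is
analytic with values in $X^s$, by Lemma \ref{riesz}.
\end{proof}

\subsection{Reduction to finite dimensions}
For $(\eps,\theta)\in\mathcal O$ and $u=u(\eps,\theta)$, define the reduced energy
$$
\Phi(\eps,\theta):=\frac12\langle u,u\rangle-\frac1{p+1}\int u^{p+1}
-\frac\eps{q+1}\int h\,u^{q+1}.
$$
It is analytic on $\mathcal O$, by Lemma \ref{auxlemma}. The matrix
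$\big(\int\psi_j\,\partial_iu\big)_{i,j}$ equals $M$ when $\eps=0$. Shrinking $\mathcal O$,
we may assume that it is invertible throughout $\mathcal O$.

\begin{prop}\label{reduction}
If $(\eps,\theta)\in\mathcal O$ and $\nabla_\theta\Phi(\eps,\theta)=0$, then $u(\eps,\theta)$ is
a positive solution of \eqref{problem}. Moreover, there is a constant $\Phi_0$ such that
\begin{equation}\label{expansion}
\Phi(\eps,\theta)=\Phi_0-\eps\,\Gamma(\theta)+O(\eps^2)\quad\mbox{as }\eps\to0,
\end{equation}
uniformly on compact subsets of $\Theta$.
\end{prop}

\begin{proof}
By \eqref{aux} and Lemma \ref{riesz}, we have
$\langle u,\varphi\rangle-\int A_\eps(u)\varphi=\sum_j\lambda_j\int\psi_j\varphi$ for all
$\varphi\in X^s$. The chain rule therefore gives
$$
\partial_i\Phi=\sum_j\lambda_j\int\psi_j\,\partial_iu,\qquad
\partial_\eps\Phi=\sum_j\lambda_j\int\psi_j\,\partial_\eps u-\frac1{q+1}\int h\,u^{q+1}.
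$$
If $\nabla_\theta\Phi=0$, the first identity forces $\lambda=0$, and \eqref{aux} becomes
$u=JA_\eps(u)$. This proves the first claim.

At $\eps=0$ we have $u=z_\theta$ and $\lambda=0$. The two identities then show that
$\Phi(0,\cdot)$ is constant and that $\partial_\eps\Phi(0,\cdot)=-\Gamma$. Taylor's formula
gives \eqref{expansion}.
\end{proof}

\section{The behavior of $\Gamma$}\label{sec:gamma}

With $\gamma:=m(q+1)$ and a constant $C>0$, definition \eqref{Gamma} reads
\begin{equation}\label{Gamma2}
\Gamma(\mu,\xi)=C\mu^\gamma\int\frac{h(x)}{(\mu^2+|x-\xi|^2)^\gamma}\,dx .
\end{equation}

\begin{lemma}\label{decay}
$\Gamma(\theta)\to0$ as $\theta$ leaves every compact subset of $\Theta$.
\end{lemma}

\begin{proof}
Any sequence that leaves every compact set has a subsequence along which either
$\mu+|\xi|\to\infty$ or $(\mu,\xi)\to(0,\bar\xi)$. In both cases $z_\theta\to0$ almost
everywhere. The norm of $z_\theta^{q+1}$ in $L^r$, where $r=\frac{p+1}{q+1}>1$, does not
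depend on $\theta$. Hence $z_\theta^{q+1}\to0$ weakly in $L^r$, and we test this against $h$.
\end{proof}

\begin{lemma}\label{sign}
{\rm(i)} If $h\not\equiv0$, then $\Gamma\not\equiv0$.

{\rm(ii)} If $q\ge\frac{2s}{n-2s}$ and $h(\xi)\ne0$, then $\Gamma(\mu,\xi)$ has the sign of
$h(\xi)$ for small $\mu$.
\end{lemma}

\begin{proof}
(i) The function $(1+r^2)^{-\gamma}$ is a positive multiple of
$\int_0^\infty t^{\gamma-1}e^{-t}e^{-tr^2}dt$. Hence, for some $C'>0$,
$$
\int h(\xi)\,\Gamma(1,\xi)\,d\xi=C'\int_0^\infty t^{\gamma-1}e^{-t}
\iint_{\R^{2n}}h(x)h(\xi)\,e^{-t|x-\xi|^2}\,dx\,d\xi\,dt .
$$
The inner double integral is positive, because Gaussians have positive Fourier transform.

(ii) Say $h(\xi)>0$, and choose $\delta>0$ with $h\ge\delta$ in $B_\delta(\xi)$. The integral
in \eqref{Gamma2} is at least
$$\delta\int_{B_\delta}\frac{dy}{(\mu^2+|y|^2)^\gamma}-\delta^{-2\gamma}\|h\|_{L^1}.$$
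The assumption on $q$ means that $2\gamma\ge n$, so this tends to $+\infty$ as $\mu\to0$.
\end{proof}

\section{Proof of Theorems \ref{TH1} and \ref{TH2}}\label{sec:proof}

We recall the curve selection lemma for semianalytic sets. See \cite{Loj65,Loj93}, or
\cite[\S3]{Milnor} for the polynomial case.

\begin{lemma}\label{curve}
Let $\mathcal O\subset\R^d$ be open, and let $\mathcal A\subset\mathcal O$ be defined by finitely
many equations and strict inequalities between analytic functions on $\mathcal O$. If
$y\in\mathcal O$ lies in the closure of $\mathcal A$, there is an analytic curve
$\sigma:(-1,1)\to\mathcal O$ with $\sigma(0)=y$ and $\sigma(t)\in\mathcal A$ for $t>0$.
\end{lemma}

Both theorems follow from the next statement.

\begin{prop}\label{branch}
Suppose that $\Gamma$ takes a positive (respectively, negative) value. Then there are a global
maximum (respectively, minimum) point $\theta_*$ of $\Gamma$, a number $\eps_0>0$, and a
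continuous curve $[0,\eps_0)\ni\eps\mapsto u_\eps\in E\cap X^s$ of positive solutions of
\eqref{problem}, with $u_0=z_{\theta_*}$.
\end{prop}

\begin{proof}
We treat the positive case; for the other, interchange maxima and minima. By Lemma
\ref{decay}, $\Gamma$ has a maximum $b>0$, and there is a compact set $Q\subset\Theta$ whose
interior contains $\{\Gamma\ge b/2\}$.

For small $\eps>0$ we have $\{\eps\}\times Q\subset\mathcal O$. Let $\theta_\eps$ minimize
$\Phi(\eps,\cdot)$ over $Q$. By \eqref{expansion}, $\Gamma(\theta_\eps)\ge b-O(\eps)$. So,
for small $\eps$, the point $\theta_\eps$ is interior to $Q$, and $(\eps,\theta_\eps)$ belongs to
$$
\mathcal A:=\{(\eps,\theta)\in\mathcal O:\ \eps>0,\ \nabla_\theta\Phi(\eps,\theta)=0\}.
$$
Along a sequence $\eps\to0$, the points $\theta_\eps$ converge to some $\theta_*\in Q$ with
$\Gamma(\theta_*)=b$. Thus $(0,\theta_*)$ is in the closure of $\mathcal A$.

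Lemma \ref{curve} gives an analytic curve $(\eps(t),\theta(t))$ that starts at $(0,\theta_*)$
and lies in $\mathcal A$ for $t>0$. The function $\eps(t)$ is analytic, vanishes at $0$ and is
positive for $t>0$. It is therefore strictly increasing on some interval $[0,t_0]$, and has a
continuous inverse $t(\eps)$ on $[0,\eps_0]$, where $\eps_0:=\eps(t_0)$. Set
$$u_\eps:=u\big(\eps,\theta(t(\eps))\big).$$
This curve is continuous in $E$ and in $X^s$, with $u_0=z_{\theta_*}$, by Lemma
\ref{auxlemma}. It consists of positive solutions, by Proposition \ref{reduction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH1}]
By Lemma \ref{sign}(i), Proposition \ref{branch} applies. Take $(\mu_1,\xi_1):=\theta_*$ and
$u_{1,\eps}:=u_\eps$. Convergence in $E$ implies $u_\eps/z_{\theta_*}\to1$ uniformly, because
$z_0/z_{\theta_*}$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH2}]
By Lemma \ref{sign}(ii), $\Gamma$ takes both signs. Proposition \ref{branch} gives two curves
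of solutions, which start from $z_{\theta_1}$ and $z_{\theta_2}$ with
$\Gamma(\theta_1)>0>\Gamma(\theta_2)$. So $\theta_1\ne\theta_2$, and the two solutions are
different for small $\eps$.
\end{proof}

\appendix
\section{An example in which $\mu_1=\mu_2$}\label{app}

We show that the inequality of pairs in Theorem \ref{TH2} cannot be improved to an inequality
in each coordinate. Take $n=3$, $s=\frac12$ and $q=1$, so that $p=2$ and $m=1$. Let
$h:=z_0\,\chi(\zeta_1)$, where $\chi$ is the odd function equal to $(y-\frac12)_+$ for $y\ge0$.
Then $h$ is continuous, has compact support and changes sign, and all the hypotheses of
\cite[Theorem 1.2]{DMPV} hold.

\begin{prop}
For these data, all bubbles $z_{\mu,\xi}$ that are limits in $X^s$ of positive solutions of
\eqref{problem}, along a sequence $\eps\to0^+$, have the same $\mu$.
\end{prop}

\begin{proof}
\emph{Step 1: such limits are critical points of $\Gamma$.}
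Let $u\to z_{\theta_*}$ be the sequence of solutions. Testing the equation with $J\phi$, for
$\phi\in C_c^\infty$, gives $u=J(u^2+\eps hu)$. Since $M$ is invertible, the implicit function
theorem provides $\theta\to\theta_*$ such that $w:=u-z_\theta$ satisfies $\int\psi_jw=0$ for
all $j$. We have $w\to0$ in $L^3$ and
\begin{equation}\label{weq}
w-2J(z_\theta w)=J(w^2+\eps hu).
\end{equation}
The truncation in Lemma \ref{riesz} shows that $K$ is also compact on $L^3(S^3)$. By Lemma
\ref{nondeg}, $1-2K$ is then bounded below on the functions orthogonal to all the $\zeta_j$.
Since $T_\theta$ preserves the $L^3$ norm, \eqref{weq} and the Hardy-Littlewood-Sobolev bound
$J:L^{3/2}\to L^3$ yield $\|w\|_{L^3}\le C(\|w\|_{L^3}^2+\eps)$. Hence $\|w\|_{L^3}=O(\eps)$.

Multiplying \eqref{weq} by $\psi_j$ and integrating gives $\int(w^2+\eps hu)Z_j=0$. Divide by
$\eps$ and pass to the limit to get $\partial_j\Gamma(\theta_*)=0$.

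\emph{Step 2: all critical points of $\Gamma$ have the same $\mu$.}
The map
$$\theta\mapsto a:=\frac{(2\xi,\ \mu^2+|\xi|^2-1)}{1+\mu^2+|\xi|^2}$$
is a diffeomorphism of $\Theta$ onto the open unit ball of $\R^4$. By \eqref{ratio}, up to a
positive factor,
$$
\Gamma=\int_{S^3}\chi(\zeta_1)\,P_a(\zeta)\,d\zeta,\qquad
P_a(\zeta):=\frac{1-|a|^2}{(1-a\cdot\zeta)^2}.
$$
Suppose that $a_j\ne0$ for some $j\ge2$. The derivative of $\Gamma$ along the rotations of $a$
in the $(1,j)$ plane is $\pm\int_{S^3}\chi'(\zeta_1)\,\zeta_j\,P_a\,d\zeta$. This is nonzero, as
one sees by pairing $\zeta_j$ with $-\zeta_j$ and using $\chi'\ge0$. So every critical point has
the form $a=te_1$, which corresponds to $\mu=\sqrt{1-t^2}$.

On this axis $\Gamma$ is a positive multiple of
$$G(t):=\int_{-1}^1\chi(y)\sqrt{1-y^2}\;\frac{1-t^2}{(1-ty)^2}\,dy .$$
Since $\partial_t\frac{1-t^2}{(1-ty)^2}=-\partial_y\frac{1-y^2}{(1-ty)^2}$, an integration by
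parts gives
$$
G'(t)=\int_{1/2}^1\sqrt{1-y^2}\,\Big(1+\frac y2-2y^2\Big)\,\phi(ty)\,dy,\qquad
\phi(r):=\frac{2(1+r^2)}{(1-r^2)^2}.
$$
The factor $1+\frac y2-2y^2$ changes sign once in $(\frac12,1)$, from positive to negative, at a
point $y_0$. The function $r\phi'(r)/\phi(r)$ is strictly increasing on $[0,1)$. So, as a function
of $t\in[0,1)$, the ratio $\phi(ty)/\phi(ty_0)$ is strictly decreasing for $y<y_0$ and strictly
increasing for $y>y_0$. It follows that $G'(t)/\phi(ty_0)$ is strictly decreasing on $[0,1)$.
As $G'$ is even, all its zeros have the same $|t|$, and hence the same $\mu$.
\end{proof}

\end{document}
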